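\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
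\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Var}{Var}

\title[The vacuum is not a multipartite embezzler]{The vacuum of a relativistic quantum field\\ is not a multipartite embezzler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entanglement embezzlement when the catalyst is the vacuum of a relativistic quantum field theory and each party controls a region of space. Two parties in complementary half-spaces can embezzle every entangled state, and van Luijk, Stottmeister and Wilming asked whether the vacuum is also an embezzling state for three or more parties. We show that it is not. For any three disjoint convex regions, in any dimension, the fidelity with which local operations can produce the W state is bounded away from $1$. The bound is uniform over all theories satisfying locality, positivity of the energy and uniqueness of the vacuum. For three sectors of $120^\circ$, the fidelity with the GHZ state is at most $73/76$. For convex cones with a common apex, every pure state that can be embezzled satisfies an algebraic identity that fails for almost every state. Finally, for a conformal theory divided into $N\geq 3$ sectors of angle less than $\pi$, the $N$-qubit states that can be embezzled are exactly the products of one-qubit states and two-qubit states of neighboring parties.
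\end{abstract}

\maketitle

\section{Introduction}

Entanglement embezzlement allows several parties, who may not communicate, to draw an entangled state out of a shared catalyst while leaving the catalyst almost as they found it. In the commuting operator framework, the parties hold pairwise commuting von Neumann algebras $\cM_1,\dots,\cM_N\subseteq\cB(\cH)$, and the catalyst is a unit vector $\psi\in\cH$. A unit vector $\varphi\in\bC^{d_1}\otimes\cdots\otimes\bC^{d_N}$ can be \textbf{embezzled} from $\psi$ if, for every $\ee>0$, there are unitaries $R_i\in M_{d_i}\otimes\cM_i$ such that
\begin{equation}
\|R_1\cdots R_N(e_0\otimes\cdots\otimes e_0\otimes\psi)-\varphi\otimes\psi\|<\ee. \label{equation: embezzlement}
\end{equation}
If this holds for every $\varphi$, then $\psi$ is an \textbf{embezzling state}.

The case $N=2$, which goes back to van Dam and Hayden \cite{VH03}, is well understood. Cleve, Liu and Paulsen \cite{CLP17} showed that commuting operators permit embezzlement with no error. Harris \cite{Har26} proved that such exact protocols are essentially unique and generate an approximately finite-dimensional factor of Type $\text{III}_\lambda$ with $0<\lambda\leq1$, and Paddock and Schmidt \cite{PS26} used this to obtain a self-test by a Bell correlation. In the approximate setting, van Luijk, Stottmeister, Werner and Wilming \cite{LSWW24} proved that every unit vector is embezzling when $\cM_1$ is a Type $\text{III}_1$ factor and $\cM_2=\cM_1'$. This is the situation of two complementary wedges in relativistic quantum field theory. Thus the vacuum is a bipartite embezzling state, which explains the maximal violation of Bell's inequality found by Summers and Werner \cite{SW87}.

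Much less is known for $N\geq3$, a case that is also left open in \cite{Har26}. Starting from a construction of Leung, Toner and Watrous \cite{LTW13}, van Luijk, Stottmeister and Wilming \cite{LSW25} built multipartite embezzling states on infinite tensor products. Their main open question is whether such states occur in physical systems. In particular, they ask whether the vacua of relativistic quantum field theories in $D>1$ space dimensions are multipartite embezzling states, with the division of the plane into sectors as the model case. They note that the answer is negative for $D=1$ when the split property holds, because two of any three intervals are a positive distance apart. That argument does not apply to three sectors, any two of which share a boundary. Nor can the types of the algebras decide the matter \cite{LSW25}.

In this paper we answer the question for quantum fields in the negative. We assume only locality, positivity of the energy and uniqueness of the vacuum, and we call the resulting structure a \emph{vacuum system} (Definition \ref{definition: vacuum system}). We do not need Lorentz covariance, Haag duality, a mass gap or the split property. We also do not require the parties to return the catalyst: they may apply arbitrary local channels, which we call an \emph{extraction protocol}. Write
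\[
\varphi_{\mathrm W}=\tfrac1{\sqrt3}(e_{100}+e_{010}+e_{001}),\qquad \varphi_{\mathrm{GHZ}}=\tfrac1{\sqrt2}(e_{000}+e_{111}),
\]
where $e_{ijk}=e_i\otimes e_j\otimes e_k$.

\begin{customtheorem}{\ref{theorem: main}}
Let $D\geq1$, and let $O_1,O_2,O_3\subseteq\bR^D$ be pairwise disjoint, non-empty, open convex sets. There is an $\ee>0$, depending only on these sets, such that in every vacuum system over $(O_1,O_2,O_3)$, every extraction protocol produces $\varphi_{\mathrm W}$ from the vacuum with fidelity at most $1-\ee$. In particular, the vacuum is not an embezzling state for any collection of parties of which at least three occupy convex regions.
\end{customtheorem}

The same holds for three sectors of arbitrary angles (Corollary \ref{corollary: all sectors}). Under the Reeh--Schlieder property, vectors of bounded energy are not embezzling either (Corollary \ref{corollary: other vectors}). The simplest form of the obstruction is a monogamy inequality, in which $\sigma$ denotes the standard deviation in the vacuum.

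\begin{customtheorem}{\ref{theorem: monogamy}}
Suppose that $O_2$ is separated from $O_1$ and from $O_3$ by hyperplanes that meet at an angle $\theta$. In every vacuum system over $(O_1,O_2,O_3)$, all self-adjoint $a_i\in\cM_i$ satisfy
\[ \sin\theta\cdot\sigma(a_2)\leq\sigma(a_2-a_1)+\sigma(a_2-a_3).\]
\end{customtheorem}

So the three parties cannot even agree on a random bit. For three sectors of $120^\circ$, it follows that the fidelity with $\varphi_{\mathrm{GHZ}}$ is at most $73/76$. It also follows that the vacuum does not violate Mermin's inequality maximally, in contrast with \cite{SW87}.

The W and GHZ states are not exceptional in this respect. In the next statement, $\rho_i$ and $\rho_{ij}$ are the reduced density matrices of $\varphi$, and the inverse is taken on the support. We call $\varphi$ \emph{extractable} if it can be produced from a vacuum with fidelity arbitrarily close to $1$.

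\begin{customtheorem}{\ref{theorem: cones}}
Let $N\geq3$, let $O_1,\dots,O_N$ be pairwise disjoint open convex cones with a common apex, and let $\varphi$ be extractable. If $i,j,k$ are distinct and $O_j$ is separated from $O_i$ and from $O_k$ by non-parallel hyperplanes, then
\[ \Tr_j(\rho_{ij}\,\rho_j^{-1}\rho_{jk})=\rho_i\otimes\rho_k.\]
Any three parties can be ordered so that this applies. For $d\geq 2$, the extractable states form a nowhere dense set of measure zero in the unit sphere of $(\bC^d)^{\otimes N}$.
\end{customtheorem}

For qubits we obtain a complete description.

\begin{customtheorem}{\ref{theorem: qubits}}
Divide $\bR^D$, $D\geq2$, into $N\geq3$ sectors, each of angle less than $\pi$. Every extractable $\varphi\in(\bC^2)^{\otimes N}$ is a tensor product of one-qubit states and of two-qubit states of adjacent sectors. Conversely, in a conformal vacuum system every such product can be embezzled from the vacuum.
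\end{customtheorem}

Our main tool is the velocity $P/P_0$, where $(P_0,P)$ is the energy-momentum operator. The energies used by a sequence of protocols may spread over more and more scales, but the velocities stay in the unit ball, so their distributions have a limit. We show that the observables of one party that are correlated with a neighbor must, in this limit, move at the speed of light perpendicular to the boundary between the two. No velocity is perpendicular in this sense to two non-parallel boundaries.

Several ingredients have precedents. Lemma \ref{lemma: locality} is related to the observation of Longo and Witten \cite{LW11} that suitable analytic functions of the translation generator preserve localization. Lemma \ref{lemma: invariance} is a version of the Reeh--Schlieder argument. The gluing of analytic functions in Proposition \ref{proposition: slab} is of the kind used in Fredenhagen's proof of the cluster theorem \cite{Fr85}. Evidence that holographic states cannot have purely GHZ-like entanglement was given in \cite{BKCMR25}, by different methods. Our results do not conflict with the distillation of W states from the vacuum \cite{SR05}, which relies on post-selection.

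It remains open whether an extractable state with larger local dimensions must be a product of bipartite states; Remark \ref{remark: twisted triangle} gives a test case. We also do not treat regions of completely arbitrary shape, or the question in \cite{LSW25} about lattice ground states.

Section \ref{section: systems} sets up the framework and expresses locality in terms of velocities. Section \ref{section: monogamy} proves the monogamy inequality and the explicit bounds. Section \ref{section: pure} derives the constraints on extractable states. Section \ref{section: embezzlement} contains the main theorem and the classification for qubits.

\section{Vacuum systems and velocities}
\label{section: systems}

In this section, we fix our assumptions and prove the identity on which most of the paper depends (Lemma \ref{lemma: locality}). Inner products are linear in the first variable. We write $[N]=\{1,\dots,N\}$ and $I^c=[N]\setminus I$, and we do not distinguish $j$ from $\{j\}$. The \textbf{regions} $O_1,\dots,O_N$ are always pairwise disjoint, non-empty open subsets of $\bR^D$.

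\begin{definition}
\label{definition: vacuum system}
A \textbf{vacuum system} over $(O_1,\dots,O_N)$ consists of pairwise commuting von Neumann algebras $\cM_1,\dots,\cM_N\subseteq\cB(\cH)$, a unit vector $\Omega\in\cH$, and a strongly continuous unitary representation $U(t,x)=e^{i(tP_0-x\cdot P)}$ of $\bR\times\bR^D$ on $\cH$, such that:
\begin{enumerate}
\item the joint spectrum of $(P_0,P)$ lies in $\{(p_0,p):p_0\geq|p|\}$;
\item the $U$-invariant vectors are exactly the multiples of $\Omega$; and
\item $U(t,x)\cM_iU(t,x)^*$ commutes with $\cM_j$ whenever $\dist(O_i+x,O_j)>|t|$, where $i=j$ is allowed.
\end{enumerate}
We write $\omega=\la(\cdot)\Omega,\Omega\ra$.
\end{definition}

A Haag--Kastler net \cite{Haa96} in a representation with a unique vacuum gives a vacuum system over any regions: take $\cM_i$ to be the observable algebra of the causal completion of $\{0\}\times O_i$.

Given $d_1,\dots,d_N$, we put $\cF=\bigotimes_i\bC^{d_i}$ and $\cA=\bigotimes_iM_{d_i}$. For $I\subseteq[N]$, we let $\cF_I$ and $\cA_I\subseteq\cA$ be the tensor factors belonging to $I$, and we set $O_I=\bigcup_{i\in I}O_i$ and $\cM_I=\bigvee_{i\in I}\cM_i$.

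\begin{definition}
An \textbf{extraction protocol} is a family of unital completely positive maps $\pi_i:M_{d_i}\to\cM_i$. We let $\pi:\cA\to\cB(\cH)$ be the unital completely positive map with $\pi(a_1\otimes\cdots\otimes a_N)=\pi_1(a_1)\cdots\pi_N(a_N)$. Let $\varphi\in\cF$ and $\psi\in\cH$ be unit vectors, and let $q$ be the projection onto $\bC\varphi$. The protocol produces $\varphi$ from $\psi$ with \textbf{fidelity} $\la\pi(q)\psi,\psi\ra$.

We call $\varphi$ \textbf{extractable} for $(O_1,\dots,O_N)$ if the supremum of $\omega(\pi(q))$, taken over all vacuum systems over these regions and all extraction protocols, equals $1$.
\end{definition}

Unitaries $R_i$ as in (\ref{equation: embezzlement}) give the protocol $\pi_i(a)=(e_0^*\otimes1)R_i^*(a\otimes1)R_i(e_0\otimes1)$, and $\la\pi(\cdot)\psi,\psi\ra$ is then the final state of the registers. Hence a state that can be embezzled from a vacuum is extractable. This also holds for the definition in \cite{LSW25}, where the error is measured in the norm of states on $\cA\otimes\cM_{[N]}$. The supremum runs over all theories, so a state that is not extractable obeys a fidelity bound that depends only on the state and the regions.

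Next we measure how fast one group of parties can be moved away from another. Let $\bB$ be the closed unit ball of $\bR^D$.

\begin{definition}
For disjoint non-empty $I,J\subseteq[N]$ and $x\in\bR^D$, let
\[ g_{IJ}(x)=\inf_{s>0}\frac{\dist(O_I+sx,O_J)}{s},\qquad
\cV_{IJ}=\{v\in\bB:|v\cdot x|\geq g_{IJ}(x)\text{ for all }x\in\bR^D\}.\]
A non-empty proper subset $I$ of $[N]$ is \textbf{movable} if $g_{II^c}(x)>0$ for some $x$.
\end{definition}

The function $g_{IJ}$ is $1$-Lipschitz, and $g_{JI}(x)=g_{IJ}(-x)$. If a hyperplane separates $O_I$ from $O_J$, and $n$ is its unit normal pointing towards $O_I$, then
\begin{equation}
g_{IJ}(x)\geq n\cdot x\quad\text{and hence}\quad\cV_{IJ}\subseteq\{n,-n\}. \label{equation: hyperplane}
\end{equation}
If $O_I$ lies in an open convex cone $C$ with apex $0$ that does not meet $O_J$, then
\begin{equation}
g_{IJ}(x)\geq\dist(x,\bR^D\setminus C). \label{equation: cone}
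\end{equation}

\begin{proposition}
\label{proposition: geometry}
Let $N=3$, and suppose that the regions are convex. After relabeling, one of the following holds.
\begin{enumerate}
\item There are a unit vector $n$ and numbers $\alpha<\beta$ with $O_1\subseteq\{n\cdot x<\alpha\}$, $O_2\subseteq\{\alpha<n\cdot x<\beta\}$ and $O_3\subseteq\{n\cdot x>\beta\}$.
\item Each party is movable, and $O_2$ is separated from $O_1$ and from $O_3$ by non-parallel hyperplanes.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a separating hyperplane for each pair, with unit normal $n_{ij}=-n_{ji}$ pointing towards $O_i$. If $n_{ij}=-n_{ik}$ for some distinct $i,j,k$, then (1) holds with $O_i$ in the middle. Otherwise $n_{ij}+n_{ik}$ has positive inner product with both $n_{ij}$ and $n_{ik}$, so each party is movable by (\ref{equation: hyperplane}). If the two normals of every party were parallel, they would be equal, and then $n_{12}=n_{13}=-n_{32}=n_{21}=-n_{12}$. This is impossible, so (2) holds.
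\end{proof}

In a vacuum system, $\ker P_0=\bC\Omega$. On $\Omega^\perp$ we may therefore form the \textbf{velocity} $P/P_0$, whose joint spectrum lies in $\bB$. For $f\in C(\bB)$, let $E(f)$ be the operator that equals $f(P/P_0)$ on $\Omega^\perp$ and annihilates $\Omega$. Then $E$ is a $*$-homomorphism, and $E(1)$ is the projection onto $\Omega^\perp$.

Let $c:\bR\to\bR$ be absolutely continuous with compact support, and suppose that $\widehat c(r)=\int c(t)e^{irt}\,dt$ is integrable. We call such a function \textbf{admissible}, and we define
\begin{equation}
h_c(u)=\frac i\pi\int_0^\infty\widehat c(r)e^{-iru}\,dr=\lim_{\ee\downarrow0}\frac1\pi\int\frac{c(t)}{u-t-i\ee}\,dt. \label{equation: h}
\end{equation}
The second equality follows from $(u-t-i\ee)^{-1}=i\int_0^\infty e^{ir(t-u+i\ee)}\,dr$, and the limit is uniform in $u\in\bR$. The function $h_c$ is bounded and continuous, and Fourier inversion gives $\Imag h_c=c$.

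\begin{lemma}
\label{lemma: locality}
Let $I,J\subseteq[N]$ be disjoint and non-empty, and let $x\in\bR^D$. Let $c$ be admissible, with $c(t)=0$ for $|t|\geq g_{IJ}(x)$, and put $f(v)=h_c(v\cdot x)$. Then, for all $a\in\cM_I$ and $b\in\cM_J$,
\[ \la E(f)a\Omega,b^*\Omega\ra=\la b\Omega,E(f)a^*\Omega\ra.\]
\end{lemma}

\begin{proof}
The operators $A\in\cB(\cH)$ with $\la Aa\Omega,b^*\Omega\ra=\la b\Omega,Aa^*\Omega\ra$ form a weakly closed real vector space. If $s>0$ and $|t|<g_{IJ}(x)$, then $U(st,sx)aU(st,sx)^*$ commutes with $b$. Taking the vacuum expectation of the commutator shows that $U(st,sx)$ lies in this space. Hence so does
\[ A_\delta=-\frac1\pi\int_\delta^{1/\delta}\int c'(t)\,U(st,sx)\,dt\,\frac{ds}s,\qquad 0<\delta<1.\]
Since $\int c'=0$, we have $A_\delta\Omega=0$. At a point of the spectrum with $p_0>0$, put $u=p\cdot x/p_0$, so that $U(st,sx)$ takes the value $e^{isp_0(t-u)}$. Integrating by parts in $t$ and substituting $r=sp_0$, we find that $A_\delta$ takes the value
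\[ \frac i\pi\int_{\delta p_0}^{p_0/\delta}\widehat c(r)e^{-iru}\,dr.\]
This is bounded by $\|\widehat c\|_1$ and tends to $h_c(u)$ as $\delta\to0$. Thus $A_\delta\to E(f)$ strongly.
\end{proof}

\section{Monogamy of vacuum correlations}
\label{section: monogamy}

In this section, we apply Lemma \ref{lemma: locality} to one particular function and obtain bounds with explicit constants. For self-adjoint $a$, we write $\sigma(a)=(\omega(a^2)-\omega(a)^2)^{1/2}=\|E(1)a\Omega\|$.

\begin{theorem}
\label{theorem: monogamy}
Suppose that $O_2$ is separated from $O_1$ and from $O_3$ by hyperplanes that meet at an angle $\theta$. In every vacuum system over $(O_1,O_2,O_3)$, all self-adjoint $a_i\in\cM_i$ satisfy
\[ \sin\theta\cdot\sigma(a_2)\leq\sigma(a_2-a_1)+\sigma(a_2-a_3).\]
\end{theorem}

\begin{proof}
Let $c(t)=\sqrt{1-t^2}$ on $[-1,1]$, and let $c=0$ elsewhere. This function is admissible, since $\widehat c(r)=\pi J_1(r)/r=O(|r|^{-3/2})$, where $J_1$ is the Bessel function. Its Cauchy transform is $\frac1\pi\int\frac{c(t)}{z-t}\,dt=z-\sqrt{z^2-1}$, so (\ref{equation: h}) gives
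\[ h_c(u)=u+i\sqrt{1-u^2},\qquad|u|\leq1.\]
For $j=1,3$, let $n_j$ be the unit normal, pointing towards $O_2$, of the hyperplane between $O_2$ and $O_j$. Put $w_j(v)=\sqrt{1-(v\cdot n_j)^2}$ and $V_j=E(v\cdot n_j+iw_j)$. Then $V_j$ is a contraction. Let $\xi_i=E(1)a_i\Omega$. By (\ref{equation: hyperplane}) and Lemma \ref{lemma: locality}, the number $\la V_j\xi_2,\xi_j\ra$ is real. Therefore
\begin{equation}
\la E(w_j)\xi_2,\xi_2\ra=\Imag\la V_j\xi_2,\xi_2-\xi_j\ra\leq\|\xi_2\|\,\|\xi_2-\xi_j\|. \label{equation: one boundary}
\end{equation}

If $|v|=1$, then $w_j(v)$ is the norm distance between the projections onto $\bR v$ and $\bR n_j$. The triangle inequality gives $w_1+w_3\geq\sin\theta$ on the unit sphere, and this extends to $\bB$ because $w_1+w_3$ is concave. Adding (\ref{equation: one boundary}) for $j=1,3$ finishes the proof.
\end{proof}

Suppose that each $\sigma(a_i)$ is non-zero, and let $r_j$ be the correlation coefficient of $a_2$ and $a_j$ in the vacuum. The minimum of $\sigma(a_2-\lambda a_j)$ over $\lambda\in\bR$ is $\sigma(a_2)(1-r_j^2)^{1/2}$, so Theorem \ref{theorem: monogamy} gives
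\begin{equation}
\sqrt{1-r_1^2}+\sqrt{1-r_3^2}\geq\sin\theta. \label{equation: Pearson}
\end{equation}

\begin{corollary}
\label{corollary: GHZ}
In the setting of Theorem \ref{theorem: monogamy}, every extraction protocol produces $\varphi_{\mathrm{GHZ}}$ from the vacuum with fidelity at most
\[ 1-\frac{\sin^2\theta}{16+4\sin^2\theta}.\]
For three sectors of $120^\circ$, this bound is $73/76$.
\end{corollary}

\begin{proof}
Let $s=\omega\circ\pi$, and let the fidelity be $1-\ee$. We may assume that $\ee\leq1/20$. Let $X_i,Z_i\in\cA_i$ be the Pauli matrices. The self-adjoint unitaries $X_1X_2X_3$ and $Z_iZ_j$ fix $\varphi_{\mathrm{GHZ}}$, so their expectations in $s$ are at least $1-2\ee$. As $Z_i$ anticommutes with $X_1X_2X_3$, we have $s(Z_i)^2+s(X_1X_2X_3)^2\leq1$. Hence
\[ \Var_s(Z_i)\geq(1-2\ee)^2\quad\text{and}\quad\Var_s(Z_2-Z_j)\leq4\ee.\]
So, for $j=1,3$, the correlation coefficient $r$ of $Z_2$ and $Z_j$ in $s$ satisfies $1-r^2\leq4\ee/(1-2\ee)^2<1$.

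In the vacuum, distinct operators $a_i=\pi(Z_i)$ have the same covariances as the $Z_i$ have in $s$. By the Kadison--Schwarz inequality their variances are no larger, so their correlation coefficients are no smaller in modulus. Now (\ref{equation: Pearson}) gives $(1-2\ee)\sin\theta\leq4\sqrt\ee$. Thus $(1-4\ee)\sin^2\theta\leq16\ee$, which is the claim.
\end{proof}

The same idea applies to Mermin's inequality \cite{Me90}, whose maximal quantum value is $4$. A sufficient condition for commuting von Neumann algebras to attain this value in every normal state is given in \cite{HHYZ26}. The next result shows that no such condition can hold in the present geometry.

\begin{corollary}
In the setting of Theorem \ref{theorem: monogamy}, let $X_i,Y_i\in\cM_i$ be self-adjoint contractions, and let $B=X_1X_2X_3-X_1Y_2Y_3-Y_1X_2Y_3-Y_1Y_2X_3$. Then
\[ |\omega(B)|\leq4\sqrt{1-\tfrac1{21}\sin^2\theta}.\]
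\end{corollary}

\begin{proof}
Since $B$ is affine in each of the six operators, we may assume that they are self-adjoint unitaries. Put $Z_i=\frac1{2i}[X_i,Y_i]$, where the $i$ in the denominator is the imaginary unit. Then $Z_i$ is a self-adjoint contraction that anticommutes with $B$, and $B^2=4+4\sum_{i<j}Z_iZ_j$.

Let $\eta=1-\omega(B)^2/16$ and $\delta_j=1-\omega(Z_2Z_j)$. From $\omega(B)^2\leq\omega(B^2)$ we get $\delta_1+\delta_3\leq4\eta$. Anticommutation gives $\omega(Z_2)^2\leq\eta$. Expanding $\omega((Z_2-Z_j)^2)$ shows that $\sigma(Z_2-Z_j)^2\leq2\delta_j$ and $\omega(Z_2^2)\geq1-2\delta_j$. Hence $\sigma(Z_2)^2\geq1-5\eta$ and $\sigma(Z_2-Z_1)+\sigma(Z_2-Z_3)\leq4\sqrt\eta$. By Theorem \ref{theorem: monogamy}, $(1-5\eta)\sin^2\theta\leq16\eta$, so $21\eta\geq\sin^2\theta$.
\end{proof}

For parallel hyperplanes, the parties may be able to share a random bit. This is why Theorem \ref{theorem: main} uses the W state.

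\begin{example}
Take the free massless scalar field with $D\geq2$, and let $O_i=(i,i+1)\times\bR^{D-1}$ for $i=1,2,3$. Choose real $u_i\in C_c^\infty(i,i+1)$ with $\int u_i=1$, and a real non-zero $k\in C_c^\infty(\bR^{D-1})$. Smear the time-zero field with $u_i(x_1)L^{-(D-1)/2}k(x'/L)$. The three resulting observables are centered and jointly Gaussian in the vacuum, with variances proportional to
\[ \int\frac{|\widehat{u_i}(p_1)|^2\,|\widehat k(p')|^2}{\sqrt{p_1^2+|p'|^2/L^2}}\,dp_1\,dp'.\]
These tend to infinity with $L$. The variances of the differences stay bounded, because $\widehat{u_i}-\widehat{u_j}$ vanishes at $0$. So the three signs are uniform random bits that agree with probability tending to $1$.
\end{example}

\section{Extraction of pure states}
\label{section: pure}

A typical pure state has no perfectly correlated local observables, so Theorem \ref{theorem: monogamy} does not rule it out. In this section, we replace perfect correlation by a trace argument on a finite-dimensional space.

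Throughout, $\varphi\in\cF$ is extractable for $(O_1,\dots,O_N)$, and $\rho_I$ is its reduced density matrix on $\cF_I$. We assume that each one-party matrix $\rho_i$ is invertible. This loses nothing: we may replace $\bC^{d_i}$ by $\ran\rho_i$ and compose $\pi_i$ with $a\mapsto a\oplus\tau(a)1$, where $\tau$ is any state, and this does not lower the fidelity.

Let $\cS_I=\cA_I\varphi$, and let $Q_I$ be the projection of $\cF$ onto $\cS_I$. By the Schmidt decomposition,
\begin{equation}
\cS_I=\cF_I\otimes\ran\rho_{I^c}. \label{equation: Schmidt}
\end{equation}
In particular, $\cS_{j^c}=\cF$ for every party $j$.

\begin{proposition}
\label{proposition: limit}
There is a positive linear map $T:C(\bB)\to\cB(\cF)$ such that:
\begin{enumerate}
\item $T(1)\xi=\xi$ whenever $\xi\in\cS_j$ for some party $j$ and $\xi\perp\varphi$; and
\item if $I$, $J$ and $f$ are as in Lemma \ref{lemma: locality}, then
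\[ \la T(f)a\varphi,b^*\varphi\ra=\la b\varphi,T(f)a^*\varphi\ra\qquad\text{for all }a\in\cA_I,\ b\in\cA_J.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a sequence of vacuum systems and protocols with fidelities tending to $1$. We suppress the index, and take limits along a free ultrafilter. The states $\omega\circ\pi$ converge to $\la(\cdot)\varphi,\varphi\ra$. By the Kadison--Schwarz inequality,
\begin{equation}
\|\pi(a)\Omega\|^2\leq\omega(\pi(a^*a))\longrightarrow\|a\varphi\|^2,\qquad a\in\cA. \label{equation: KS}
\end{equation}
Hence the formula
\[ \la T(f)a\varphi,b\varphi\ra=\lim\,\la E(f)\pi(a)\Omega,\pi(b)\Omega\ra,\qquad a,b\in\cA,\]
defines an operator $T(f)$ on $\cF=\cA\varphi$ with $\|T(f)\|\leq\|f\|_\infty$. The map $T$ is linear and positive, and (2) follows from Lemma \ref{lemma: locality}.

For (1), write $\xi=a\varphi=b\varphi$ with $a\in\cA_j$ and $b\in\cA_{j^c}$. Then $\pi(b)^*\pi(a)=\pi(b^*a)$ and $\omega(\pi(a))\to0$, so $\la T(1)\xi,\xi\ra=\la b^*a\varphi,\varphi\ra=\|\xi\|^2$. Since $T(1)$ is a contraction, $T(1)\xi=\xi$.
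\end{proof}

We fix such a map $T$, and we also regard it as a positive operator-valued measure on $\bB$.

\begin{lemma}
\label{lemma: invariance}
If $I$ is movable, then $T(f)\cS_I$ is orthogonal to $\cS_{I^c}\cap\cS_I^\perp$ for every $f\in C(\bB)$.
\end{lemma}

\begin{proof}
Let $\varphi=\sum_k\alpha_k\,y_k\otimes z_k$ be a Schmidt decomposition in $\cF_I\otimes\cF_{I^c}$, with all $\alpha_k>0$. By (\ref{equation: Schmidt}), any $\zeta\in\cS_{I^c}\cap\cS_I^\perp$ has the form $\sum_ky_k\otimes\zeta_k$, where every $\zeta_k$ is orthogonal to every $z_l$. The operator $b=\sum_k\alpha_k^{-1}z_k\zeta_k^*\in\cA_{I^c}$ satisfies $b^*\varphi=\zeta$ and $b\varphi=0$.

Fix $a\in\cA_I$, and consider the complex measure $\mu=\la T(\cdot)a\varphi,\zeta\ra$. Let $x$ be such that $g=g_{II^c}(x)>0$, and put
\[ G(z)=\int_{\bB}\frac{d\mu(v)}{v\cdot x-z},\qquad\Imag z>0.\]
For real $c\in C_c^\infty(-g,g)$, equation (\ref{equation: h}) and Proposition \ref{proposition: limit}(2) give
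\[ \lim_{\ee\downarrow0}\int c(t)G(t+i\ee)\,dt=\pi\int_{\bB}h_c(v\cdot x)\,d\mu(v)=0.\]
A holomorphic function on the upper half-plane whose distributional boundary value vanishes on an interval is zero \cite[Theorem~2-17]{StW64}. Thus $G=0$. Expanding at infinity, we get $\int(v\cdot x)^k\,d\mu(v)=0$ for all $k\geq0$.

These integrals are polynomials in $x$, and they vanish on the non-empty open set $\{g_{II^c}>0\}$. So all moments of $\mu$ vanish, and $\mu=0$.
\end{proof}

The subspace $Q_j\cS_J$ describes the observables of party $j$ that are correlated with the group $J$. The next lemma, which is the key step, locates their velocities.

\begin{lemma}
\label{lemma: support}
Let $j\notin J$, and suppose that $j$ and $J$ are movable. Then $T(\bB\setminus\cV_{jJ})$ vanishes on $Q_j\cS_J$.
\end{lemma}

\begin{proof}
Put $\cK=Q_j\cS_J$ and $\cL=\cS_j\cap\cS_J^\perp$, so that $\cS_j=\cK\oplus\cL$. Since $\cS_{j^c}=\cF$, Lemma \ref{lemma: invariance} for $I=j$ shows that $\cS_j$ is invariant under every $T(f)$. Since $\cL\subseteq\cS_{J^c}\cap\cS_J^\perp$ and $T(f)^*=T(\overline f)$, the same lemma for $I=J$ shows that $T(f)\cL\perp\cS_J$. Hence $\cL$ and $\cK$ reduce every $T(f)$.

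As $\rho_j$ is invertible, $\Lambda(a\varphi)=a^*\varphi$, $a\in\cA_j$, defines a conjugate-linear involution of $\cS_j$. We have $a\varphi\in\cL$ exactly when $\la ab\varphi,\varphi\ra=0$ for all $b\in\cA_J$. This condition is preserved by taking adjoints, because $a$ and $b$ commute. So $\Lambda\cL=\cL$.

Fix $x$ with $g=g_{jJ}(x)>0$. Let $c\in C_c^\infty(-g,g)$ be non-negative, and put $f(v)=h_c(v\cdot x)$. Given $a\in\cA_j$, write $T(f)a^*\varphi=a_1\varphi$ with $a_1\in\cA_j$. For all $b\in\cA_J$, Proposition \ref{proposition: limit}(2) gives
\[ \la T(f)a\varphi,b^*\varphi\ra=\la b\varphi,a_1\varphi\ra=\la a_1^*\varphi,b^*\varphi\ra=\la\Lambda T(f)\Lambda\,a\varphi,b^*\varphi\ra.\]
Thus $T(f)-\Lambda T(f)\Lambda$ maps $\cS_j$ into $\cL$. The operator induced by $T(f)$ on $\cS_j/\cL$ therefore commutes with a conjugate-linear involution, and so its trace is real.

This trace equals $\int f\,d\nu$, where $\nu$ is the positive measure $\Tr(T(\cdot)|_{\cK})$. Taking imaginary parts gives $\int c(v\cdot x)\,d\nu(v)=0$. Hence $\nu$ vanishes on the open set $\{v:|v\cdot x|<g_{jJ}(x)\}$. These sets cover $\bB\setminus\cV_{jJ}$, so the positive operator $T(\bB\setminus\cV_{jJ})|_{\cK}$ has trace zero.
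\end{proof}

For $b\in\cA_{j^c}$, let $\rho_j^b=\Tr_{j^c}(b\,\varphi\varphi^*)\in M_{d_j}$. Note that $(\rho_j^b)^*=\rho_j^{b^*}$. In the next theorem, the groups $J$ and $J'$ are allowed to overlap.

\begin{theorem}
\label{theorem: identity}
Let $\varphi$ be extractable, and let $j\notin J\cup J'$. Suppose that $j$, $J$ and $J'$ are movable and that $\cV_{jJ}\cap\cV_{jJ'}=\emptyset$. Then $Q_{J'}Q_jQ_J$ is the projection $q$ onto $\bC\varphi$. Equivalently,
\begin{equation}
\Tr(\rho_j^b\,\rho_j^{-1}\rho_j^{b'})=\Tr(\rho_j^b)\Tr(\rho_j^{b'})\qquad\text{for all }b\in\cA_J,\ b'\in\cA_{J'}. \label{equation: identity}
\end{equation}
In particular, $\cS_J\cap\cS_j\cap\cS_{J'}=\bC\varphi$.
\end{theorem}

\begin{proof}
Let $\xi\in Q_j\cS_J$ and $\xi'\in Q_j\cS_{J'}$ be orthogonal to $\varphi$. By Lemma \ref{lemma: support} and Proposition \ref{proposition: limit}(1), $T(\cV_{jJ})\xi=T(\bB)\xi=\xi$. Since $\cV_{jJ}\subseteq\bB\setminus\cV_{jJ'}$, Lemma \ref{lemma: support} also gives $T(\cV_{jJ})\xi'=0$. Hence $\la\xi,\xi'\ra=0$. All three projections fix $\varphi$, so $Q_{J'}Q_jQ_J=q$.

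For $a\in\cA_j$ and $b\in\cA_{j^c}$, we have $\la ab\varphi,\varphi\ra=\Tr(a\rho_j^b)$. It follows that $Q_jb\varphi=\rho_j^b\rho_j^{-1}\varphi$. The two sides of (\ref{equation: identity}) are therefore $\la Q_jb\varphi,(b')^*\varphi\ra$ and $\la qb\varphi,(b')^*\varphi\ra$.
\end{proof}

\begin{theorem}
\label{theorem: cones}
Let $N\geq3$, let $O_1,\dots,O_N$ be pairwise disjoint open convex cones with a common apex, and let $\varphi$ be extractable. If $i,j,k$ are distinct and $O_j$ is separated from $O_i$ and from $O_k$ by non-parallel hyperplanes, then
\[ \Tr_j(\rho_{ij}\,\rho_j^{-1}\rho_{jk})=\rho_i\otimes\rho_k.\]
Any three parties can be ordered so that this applies. For $d\geq 2$, the extractable states form a nowhere dense set of measure zero in the unit sphere of $(\bC^d)^{\otimes N}$.
\end{theorem}

\begin{proof}
Every party is movable by (\ref{equation: cone}), and $\cV_{ji}\cap\cV_{jk}=\emptyset$ by (\ref{equation: hyperplane}). The identity is (\ref{equation: identity}) for $J=i$ and $J'=k$. The closures of the cones all meet, so case (1) of Proposition \ref{proposition: geometry} cannot occur for any three of them. This gives the second claim.

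After multiplication by $\prod_l\det\rho_l$, the identity becomes a polynomial equation in $\varphi$ and $\overline\varphi$. The extractable states lie in the union of its solution set and the set $\{\prod_l\det\rho_l=0\}$. The state $d^{-1/2}\sum_me_m^{\otimes N}$ lies in neither, since its one-party marginals are invertible and $e_0^{\otimes N}\in\cS_i\cap\cS_j\cap\cS_k$. A proper real algebraic subset of the sphere is nowhere dense and has measure zero.
\end{proof}

When the middle party holds a qubit, the identity has a much stronger consequence. We say that $j$ is \textbf{uncorrelated} with $J$ if $\rho_{j\cup J}=\rho_j\otimes\rho_J$.

\begin{corollary}
\label{corollary: qubit}
In the setting of Theorem \ref{theorem: identity}, suppose that $d_j=2$ and that $J$ and $J'$ partition $j^c$. Then $j$ is uncorrelated with $J$ or with $J'$.
\end{corollary}

\begin{proof}
Let $\cR=\{\rho_j^b:b\in\cA_J\}$, and define $\cR'$ in the same way from $J'$. These are self-adjoint subspaces of $M_2$ containing $\rho_j$, with the same dimensions as $Q_j\cS_J$ and $Q_j\cS_{J'}$. By Theorem \ref{theorem: identity}, $\dim\cR+\dim\cR'\leq5$. If the conclusion fails, then both dimensions are at least $2$, and we may assume that $\dim\cR'=2$.

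Then $\cR'$ is spanned by $\rho_j$ and a non-zero traceless self-adjoint matrix $H$, so $\rho_{j\cup J'}=\rho_j\otimes A+H\otimes B$ for some $A,B\in\cA_{J'}$. Put $a=H\rho_j^{-1}\in\cA_j$. Then $a\rho_{j\cup J'}=\rho_{j\cup J'}a^*$, so $a$ preserves $\ran\rho_{j\cup J'}$. By (\ref{equation: Schmidt}), $a\varphi=b\varphi$ for some $b\in\cA_J$, and hence $H=a\rho_j=\rho_j^b\in\cR$. Now (\ref{equation: identity}) gives $\Tr(H\rho_j^{-1}H)=0$, which contradicts $H\neq0$.
\end{proof}

\begin{remark}
\label{remark: twisted triangle}
In higher local dimensions, the identity alone does not force a product of bipartite states. Consider
\[ \varphi=\frac1{\sqrt8}\sum_{x,y,z\in\{0,1\}}(-1)^{xyz}\,e_{xz}\otimes e_{xy}\otimes e_{yz}\in(\bC^2\otimes\bC^2)^{\otimes3}.\]
Here $\rho_2$ is maximally mixed. The space $\{\rho_2^b:b\in\cA_1\}$ is spanned by the six Pauli operators $1\otimes1$, $X\otimes1$, $Y\otimes1$, $Z\otimes1$, $X\otimes Z$ and $Y\otimes Z$, and the space for $\cA_3$ is obtained by flipping the tensors. So (\ref{equation: identity}) holds, and by symmetry it holds for every ordering of the parties. For a product of bipartite states, the dimension of this space would be a perfect square. We do not know whether this state is extractable for three sectors.
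\end{remark}

\section{Embezzlement from the vacuum}
\label{section: embezzlement}

In this section, we prove the main theorem and then determine which states of qubits can be embezzled. We first deal with the configuration of convex regions that Theorem \ref{theorem: identity} does not reach. There we show that a protocol for the W state would give four commuting copies of the middle qubit, which the correlations of the W state do not allow.

\begin{proposition}
\label{proposition: slab}
In case (1) of Proposition \ref{proposition: geometry}, the state $\varphi_{\mathrm W}$ is not extractable.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of vacuum systems and protocols with fidelities tending to $1$. We suppress the index, and write $\xi\approx\eta$ if $\|\xi-\eta\|\to0$. Let $\ell_i\in\cA_i$ be the matrix unit $e_0e_1^*$, and let $a_i=\pi(\ell_i)$, which is a contraction in $\cM_i$. We have $\ell_i\varphi_{\mathrm W}=e_{000}/\sqrt3$ for each $i$, and $\ell_2\ell_1\varphi_{\mathrm W}=0$. Put $\xi=a_2\Omega$. By (\ref{equation: KS}), and since $\omega(a_3^*a_1)=\omega(\pi(\ell_3^*\ell_1))\to1/3$,
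\begin{equation}
a_1\Omega\approx\xi\approx a_3\Omega,\qquad a_2^2\Omega\approx a_2a_1\Omega\approx0,\qquad\|\xi\|^2\to\tfrac13. \label{equation: W relations}
\end{equation}

We claim that, along a subsequence, $U(0,sn)\xi\approx\xi$ for every $s\geq0$. Let $w=\beta-\alpha$ and $V(s)=U(s,sn)=e^{is(P_0-n\cdot P)}$. The generator is positive, so $V$ extends to a contraction-valued function that is strongly continuous on the closed upper half-plane and holomorphic inside it. By locality, $V(s)\cM_3V(s)^*$ commutes with $\cM_1$ for $s>-w/2$, and $V(s)\cM_1V(s)^*$ commutes with $\cM_3$ for $s<w/2$. Thus
\begin{align*}
F(s):=\la V(s)a_3\Omega,a_1\Omega\ra&=\la a_1^*\Omega,V(s)a_3^*\Omega\ra\qquad(s>-w/2),\\
G(s):=\la V(s)a_1\Omega,a_3\Omega\ra&=\la a_3^*\Omega,V(s)a_1^*\Omega\ra\qquad(s<w/2).
\end{align*}
In each line, the first inner product extends to the upper half-plane and the second to the lower half-plane. By Morera's theorem, $F$ and $G$ extend to holomorphic functions bounded by $1$ on $\bC\setminus(-\infty,-w/2]$ and on $\bC\setminus[w/2,\infty)$, respectively.

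By Montel's theorem, we may assume that both sequences of functions converge locally uniformly. The two limits agree on the upper half-plane by (\ref{equation: W relations}). Hence they agree on the intersection of their domains, which is connected. Together they define a bounded entire function, which must be constant, and its value at $0$ is $1/3$. So $\la V(s)\xi,\xi\ra\to1/3$ for $s\geq 0$, which means that $V(s)\xi\approx\xi$. The same argument applies to $U(-s,sn)$, with the two half-planes exchanged. Composing the two translations proves the claim.

For $k=0,1,2,3$, let $b_k=U(0,2kwn)\,a_2\,U(0,2kwn)^*$. The regions $O_2+2kwn$ are at positive distances from one another, so the $b_k$ lie in pairwise commuting von Neumann algebras. By the claim, $b_k\Omega\approx\xi$ for all $k$. Hence $b_kb_l\Omega\approx b_k^2\Omega\approx0$ by (\ref{equation: W relations}). The commuting positive contractions $m_k=b_k^*b_k$ therefore satisfy
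\[ \omega(m_k)\to\tfrac13\qquad\text{and}\qquad\omega(m_km_l)=\|b_kb_l\Omega\|^2\to0\quad(k\neq l).\]
On the other hand, $\sum_km_k\leq1+\sum_{k<l}m_km_l$. Indeed, the corresponding scalar inequality is affine in each variable and holds on $\{0,1\}^4$. Applying $\omega$ and passing to the limit gives $4/3\leq1$, a contradiction.
\end{proof}

\begin{theorem}
\label{theorem: main}
Let $D\geq1$, and let $O_1,O_2,O_3\subseteq\bR^D$ be pairwise disjoint, non-empty, open convex sets. There is an $\ee>0$, depending only on these sets, such that in every vacuum system over $(O_1,O_2,O_3)$, every extraction protocol produces $\varphi_{\mathrm W}$ from the vacuum with fidelity at most $1-\ee$. In particular, the vacuum is not an embezzling state for any collection of parties of which at least three occupy convex regions.
\end{theorem}

\begin{proof}
The first claim says that $\varphi_{\mathrm W}$ is not extractable. In case (1) of Proposition \ref{proposition: geometry}, this is Proposition \ref{proposition: slab}. In case (2), we have $\cV_{21}\cap\cV_{23}=\emptyset$ by (\ref{equation: hyperplane}). If $\varphi_{\mathrm W}$ were extractable, then Theorem \ref{theorem: identity} would give $\cS_1\cap\cS_2\cap\cS_3=\bC\varphi_{\mathrm W}$. But this intersection contains $e_{000}$.

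For the second claim, take the target state that is $\varphi_{\mathrm W}$ on three parties with convex regions and $e_0$ on each of the others. A protocol for this state restricts to a protocol for $\varphi_{\mathrm W}$ whose fidelity is at least as large.
\end{proof}

The conclusion passes from the vacuum to many other vectors. In a weakly additive Haag--Kastler net, the Reeh--Schlieder theorem says that every non-zero vector of bounded energy is cyclic for each local algebra \cite{Haa96}. The next result applies to all such vectors.

\begin{corollary}
\label{corollary: other vectors}
Consider a vacuum system over three convex regions. Suppose that $\Omega$ and the unit vector $\psi$ are both cyclic for each $\cM_i$. Then $\varphi_{\mathrm W}$ cannot be embezzled from $\psi$.
\end{corollary}

\begin{proof}
Otherwise there are protocols that produce $\varphi_{\mathrm W}$ from $\psi$ with fidelities tending to $1$. Let $\Phi:\cA\to\cB(\cH)$ be a cluster point of these in the pointwise weak operator topology. Then $\Phi$ is unital and completely positive, $\Phi(\cA_I)\subseteq\cM_I$, and $\la\Phi(q)\psi,\psi\ra=1$.

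By (\ref{equation: Schmidt}), $Q_i\in\cA_{i^c}$. So $\Phi(1-Q_i)$ is a positive element of $\cM_i'$ that annihilates $\psi$, and it vanishes by cyclicity. Let $Q$ be the projection onto $\cS_1\cap\cS_2\cap\cS_3=\operatorname{span}\{\varphi_{\mathrm W},e_{000}\}$. A multiple of $\sum_i(1-Q_i)$ dominates $1-Q$, so $\Phi(1-Q)=0$. Hence $\Phi(a)=\Phi(QaQ)$ for all $a\in\cA$. For the matrix unit $a=e_1e_1^*\in\cA_i$, we have $QaQ=q/3$. Thus $z=\Phi(q)$ lies in every $\cM_i$.

Let $n$ be the unit normal, pointing towards $O_1$, of a hyperplane between $O_1$ and $O_2$. By locality, $\la U(st,sn)z\Omega,z\Omega\ra$ is real for $s>0$ and $|t|<1$. By conjugation and continuity, it is real for all $s\in\bR$ and $t=\pm1$. So the spectral measures of the positive operators $P_0\pm n\cdot P$ in the vector $z\Omega$ are symmetric, and hence concentrated at $0$. It follows that $z\Omega\in\ker P_0=\bC\Omega$.

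Since $z\in\cM_3'$ and $\Omega$ is cyclic for $\cM_3$, the operator $z$ is a scalar, and evaluating in $\psi$ gives $z=1$. Then $\omega(\Phi(q))=1$, which contradicts Theorem \ref{theorem: main}.
\end{proof}

We now turn to sectors. Let $D\geq2$. The \textbf{sector} $\Sigma(\alpha,\beta)$ is the product with $\bR^{D-2}$ of the open planar sector of polar angles between $\alpha$ and $\beta$. A division into $N$ sectors is given by $N$ distinct rays in the plane. Every non-empty proper set of consecutive sectors is movable. Indeed, either the set or its complement fills a sector of angle at most $\pi$, and (\ref{equation: cone}) applies.

\begin{lemma}
\label{lemma: sectors}
Suppose that $O_j=\Sigma(0,\beta)$, $O_J\subseteq\Sigma(\beta,\gamma)$ and $O_{J'}\subseteq\Sigma(\gamma',2\pi)$, where $0<\beta<\gamma'\leq\gamma<2\pi$. If $\beta<\pi$ and $\gamma-\gamma'<\pi$, then $\cV_{jJ}\cap\cV_{jJ'}=\emptyset$.
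\end{lemma}

\begin{proof}
Let $n_\alpha=(-\sin\alpha,\cos\alpha)$. For a closed interval $A$ of length less than $\pi$, let $C(A)$ be the set of $v\in\bB$ such that the planar part of $v$ or of $-v$ lies in the convex hull of $\{n_\alpha:\alpha\in A\}$.

If $\gamma-\beta\leq\pi$, then the hyperplane at angle $\beta$ separates $O_j$ from $O_J$, so $\cV_{jJ}\subseteq C(\{\beta\})$. If $\gamma-\beta>\pi$, then $\Sigma(\gamma-2\pi,\beta)$ is a convex sector, of angle $\delta$ say, that contains $O_j$ and misses $O_J$. Applying (\ref{equation: cone}) to its unit bisector $e$ gives
\[ \cV_{jJ}\subseteq\{v\in\bB:|v\cdot e|\geq\sin(\delta/2)\}=C([\beta,\gamma-\pi]).\]
In both cases $\cV_{jJ}\subseteq C(A)$, where $A=[\beta,\max(\beta,\gamma-\pi)]$. In the same way, $\cV_{jJ'}\subseteq C(A')$, where $A'=[\min(0,\gamma'-\pi),0]$.

The hypotheses imply that $\max A-\min A'<\pi$, so $A$ and $A'$ are disjoint modulo $\pi$. Disjoint closed arcs of a circle have disjoint convex hulls, so $C(A)\cap C(A')=\emptyset$.
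\end{proof}

\begin{corollary}
\label{corollary: all sectors}
For a division into three sectors of arbitrary angles, neither $\varphi_{\mathrm W}$ nor $\varphi_{\mathrm{GHZ}}$ is extractable. The vacuum is not an embezzling state for any division into $N\geq3$ sectors.
\end{corollary}

\begin{proof}
Among three sectors, one has angle less than $\pi$. Apply Lemma \ref{lemma: sectors} to it, with $\gamma=\gamma'$, and then Theorem \ref{theorem: identity}. Both states are excluded, because $e_{000}\in\cS_1\cap\cS_2\cap\cS_3$ for each of them. If $N\geq4$, then at least three sectors are convex, and Theorem \ref{theorem: main} applies.
\end{proof}

For a converse we need the algebras to be large enough. By a ball in $\bR^D\cup\{\infty\}$ we mean the image of an open Euclidean ball under a M\"obius transformation, so half-spaces are included. We call a vacuum system on a separable Hilbert space \textbf{conformal} if there are von Neumann algebras $\cM(B)$, indexed by the balls, such that:
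\begin{itemize}
\item $\cM(B)\subseteq\cM_i$ whenever $B\subseteq O_i$;
\item each orientation-preserving M\"obius transformation $\gamma$ is implemented by a unitary that fixes $\Omega$ and conjugates $\cM(B)$ onto $\cM(\gamma B)$, with translations implemented by $U$; and
\item the algebras of complementary half-spaces are Type $\text{III}_1$ factors, each the commutant of the other.
\end{itemize}
These are standard properties of conformal nets \cite{BGL93}; the free massless scalar field is an example \cite{HL82}.

\begin{theorem}
\label{theorem: qubits}
Divide $\bR^D$, $D\geq2$, into $N\geq3$ sectors, each of angle less than $\pi$. Every extractable $\varphi\in(\bC^2)^{\otimes N}$ is a tensor product of one-qubit states and of two-qubit states of adjacent sectors. Conversely, in a conformal vacuum system every such product can be embezzled from the vacuum.
\end{theorem}

\begin{proof}
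Let $\varphi$ be extractable, and let $j$ be a party for which $\rho_j$ has rank $2$. It suffices to show that $j$ and one of its neighbors are jointly in a pure state. Number the sectors in cyclic order so that $j=N$. Put $J_k=\{1,\dots,k\}$ and $J_k'=\{k+1,\dots,N-1\}$, and regard $j$ as uncorrelated with the empty set. By (\ref{equation: Schmidt}), if $j$ is uncorrelated with $J_k'$, then $\cS_j\subseteq\cS_{J_k}$. The same holds with $J_k$ and $J_k'$ exchanged.

Since $\rho_j$ is not pure, $j$ is correlated with $J_{N-1}$. Let $k\geq1$ be the least index for which $j$ is correlated with $J_k$. Then $j$ is uncorrelated with $J_{k-1}$. It is also uncorrelated with $J_k'$: this is trivial if $k=N-1$, and otherwise it follows from Lemma \ref{lemma: sectors} and Corollary \ref{corollary: qubit}. Hence
\[ \cS_j\subseteq\cS_{J_k}\cap\cS_{J_{k-1}'}.\]
The groups $J_k$ and $J'_{k-1}$ overlap only in sector $k$, whose angle is less than $\pi$. If $1<k<N-1$, then Lemma \ref{lemma: sectors} applies to them, and the inclusion contradicts Theorem \ref{theorem: identity}.

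So $k$ is a neighbor of $j$, and $j$ is uncorrelated with $K=\{j,k\}^c$. The matrices $\rho_k$ and $\rho_j\otimes\rho_K$ then have the same rank, which is at most $2$. Therefore $\rho_K$ is pure, and so is $\rho_{jk}$.

For the converse, it is enough to embezzle a two-qubit state $\chi$ between two adjacent sectors, since such protocols can be run one after another and their errors add. Fix $\ee>0$. By \cite{LSWW24}, every unit vector is embezzling for a Type $\text{III}_1$ factor and its commutant. So there are unitaries $R_\pm\in M_2\otimes\cM(\{\pm x_1>0\})$ that satisfy (\ref{equation: embezzlement}) for $\chi$ and $\Omega$. Translate $R_\pm$ by $\pm\delta$ in the $x_1$-direction. By strong continuity, (\ref{equation: embezzlement}) still holds for small $\delta>0$.

The half-spaces $\{\pm x_1>\delta\}$ are disjoint balls that are tangent at $\infty$. Two adjacent sectors contain a pair of balls that are tangent at a point of their common boundary. An orientation-preserving M\"obius transformation carries the first pair onto the second. Conjugating by its unitary, which fixes $\Omega$, gives a protocol for the two sectors with error less than $\ee$.
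\end{proof}

\end{document}
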